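\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{{\rm Op}_\eps}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Quantum ergodicity on nilmanifolds]{Quantum unique ergodicity and quantum ergodicity on nilmanifolds}
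\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M=\Gamma\backslash G$ be a compact nilmanifold of any step. We prove that all the unit vectors of an isotypic component of $L^2(M)$ have equidistributed mass, with a polynomial rate, unless the representation is invariant under twisting by a small character of $M$. This is a necessary and sufficient condition for quantum unique ergodicity along a sequence of representations, and a quantum counterpart of the equidistribution theorem of Leibman and Green--Tao. We then classify the graded nilmanifolds on which a sub-Laplacian, or any positive Rockland operator, is quantum ergodic in position: they are those whose Lie algebra is spanned by its generic coadjoint stabilizers. On these, quantum ergodicity holds for every bounded potential and every eigenbasis. On all the others, there is a smooth potential for which it holds for no eigenbasis. We give quantum ergodic examples of every step.
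\end{abstract}
\maketitle

\section{Introduction}

A compact nilmanifold is a quotient $M=\Gamma\backslash G$ of a connected simply connected nilpotent Lie group by a lattice. When $G$ is stratified, these manifolds are the flat compact models of sub-Riemannian geometry. The purpose of this article is to determine, with no restriction on the step, when the eigenfunctions of the invariant operators of $M$ are equidistributed.

\medskip

Quantum ergodicity for sub-Laplacians began with the theorem of Colin de Verdi\`ere, Hillairet and Tr\'elat \cite{CHT} on contact manifolds of dimension three. It was followed by the works of Savale \cite{Sa} on the quasi-contact case in dimension four and of Benedetto \cite{Be} on contact metric manifolds. These results concern structures of step two and corank one, and they assume that a classical dynamics is ergodic. Fermanian Kammerer and Fischer \cite{FF1} proposed to study such questions through semi-classical measures on the unitary dual of a nilpotent group. That approach led to propagation results on H-type groups \cite{FF2}, to Weyl laws and a first study of the quantum variance on graded nilmanifolds \cite{Fi}, and to properties of quantum limits in step two \cite{FFF}. Letrouit \cite{Le} described the quantum limits of products of Heisenberg manifolds. In higher step, the eigenvalues of the sub-Laplacian in a representation are no longer explicit, and to our knowledge no equidistribution theorem has been published.

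\medskip

The examples of \cite{FF1} show that semi-classical limits detect the representations of dimension one, although the Plancherel measure does not. We find that on a nilmanifold these representations govern equidistribution entirely. If $\pi$ occurs in $L^2(M)$, we call height of $\pi$ the size $H(\pi)$ of the smallest non-trivial character $\chi$ of $M$ such that $\pi\otimes\chi\simeq\pi$. Our main result, Theorem~\ref{thm:QUE}, is that
$$
\left|\int_M f\,|u|^2dx-\int_M f\,dx\right|\le C\,H(\pi)^{-c}\,{\rm Lip}(f)
$$
for {\it every} unit vector $u$ of the isotypic component of $\pi$. The constants depend only on $M$, and the inequality is optimal up to the value of $c$. No metric, grading or energy bound is involved, and there is no exceptional set of vectors.

\medskip

The classical model for this statement is the principle that equidistribution on a nilmanifold can be tested on its characters. It is due to L.~Green for nilflows \cite{AGH}, to Leibman for polynomial orbits \cite{Lei}, and to B.~Green and Tao with polynomial bounds \cite{GT}. Two earlier results are close to ours on the quantum side. Marklof and Rudnick \cite{MR1} proved quantum unique ergodicity for quantized skew translations of the two-dimensional torus. Bekka and Driutti \cite{BD} characterized the irreducible representations of $G$ which remain irreducible on $\Gamma$. Their condition amounts to infinite height, which never occurs for an infinite dimensional subrepresentation of $L^2(M)$.

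\medskip

Our second result, Theorem~\ref{thm:QE}, concerns arbitrary eigenbases, which may mix different representations. On a graded nilmanifold, all the eigenbases of a positive Rockland operator are quantum ergodic in position if and only if the Lie algebra is spanned by the stabilizers of its regular linear forms. The answer therefore depends neither on the operator nor on the lattice, and there is no dynamical hypothesis. For the Laplacian of a flat torus, this is a result of Marklof and Rudnick \cite{MR2}. Both of our theorems are about densities on $M$ and invariant structures; we do not treat metrics with variable coefficients.

\medskip

Section~\ref{sec:nil} collects the facts that we need on nilmanifolds. In Section~\ref{sec:diff} we use difference operators to prove an estimate which is uniform over the whole unitary dual. The two theorems are proved in Sections~\ref{sec:QUE} and~\ref{sec:QE}, and Section~\ref{sec:ex} contains examples. Three auxiliary lemmas are proved in the appendices.

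\section{Nilmanifolds}\label{sec:nil}

Let $G$ be a connected simply connected nilpotent Lie group of dimension $n$, with Lie algebra $\g$ and a lattice $\Gamma$. The Haar measure is normalized so that $M=\Gamma\backslash G$ has volume one. We fix a basis of $\g$ with rational structure constants in which
$$
\Z^n\subset\log\Gamma\subset q^{-1}\Z^n
$$
for an integer $q$ (see \cite[Chapter 5]{CG}), and we declare it orthonormal. This defines a Riemannian metric on $M$.

We denote by $\cU$ the complex enveloping algebra of $\g$, with the involution $X^*=-X$, and by $\cU_N$ its elements of order at most $N$. The central elements of $\cU$ are called Casimir operators. The group acts on $L^2(M)$ by $R(g)u(x)=u(xg)$, and $\cU$ acts by differential operators.

\subsection{Irreducible representations}

Let $\pi_\ell$ be the representation attached by Kirillov's theory to $\ell\in\g^*$, and let $\g_\ell=\{X:\ell([X,\g])=0\}$. The following facts are classical \cite{CG,Di63,Di}.

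\begin{enumerate}
\item[(R1)] An irreducible unitary representation $\pi$ can be realized on some $L^2(\R^k)$ so that its smooth vectors are the Schwartz functions and $\pi(\cU)$ is the Weyl algebra of differential operators with polynomial coefficients. This algebra is simple and its centre is $\C$.
\item[(R2)] The kernel of $\pi$ in $\cU$ determines $\pi$ up to equivalence.
\item[(R3)] Symmetrization maps the invariant polynomials $p$ on $\g^*$ onto the Casimir operators, which act in $\pi_\ell$ by $p(i\ell)$. On a non-empty invariant Zariski open set, finitely many invariant polynomials separate the orbits and their differentials span $\g_\ell$. Invariant subsets of $\g^*$ of Lebesgue measure zero have Plancherel measure zero.
\item[(R4)] After inverting the non-zero Casimir operators, $\cU$ becomes a Weyl algebra over its centre, and every derivation which vanishes on the centre is inner \cite[\S4.6, \S4.7]{Di}.
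\end{enumerate}

We need a bound on degrees which is uniform in $\pi$.

\begin{lemma}\label{lem:gen}
There is an integer $N$, depending only on $n$, such that the kernel in $\cU$ of every irreducible unitary representation is generated, as a two-sided ideal, by elements of $\cU_N$.
\end{lemma}

\begin{proof}
We first follow the degrees in the usual proof of (R1). We claim that, for some $N_0=N_0(n)$, the realization can be chosen so that the operators $\pi(X)$, $X\in\g$, have degree at most $N_0$ in the $s_j$ and $\partial_{s_j}$, and so that $s_j,\partial_{s_j}\in\pi(\cU_{N_0})$.

This is clear if $n\le1$. If $\pi$ vanishes on a non-zero central element, we pass to the quotient. Otherwise, Kirillov's lemma gives $\g=\R X\oplus\g_0$, with $\g_0$ an ideal, and an element $Y$ central in $\g_0$ such that $\pi([X,Y])$ is a non-zero scalar. Moreover $\pi$ is induced from an irreducible representation $\pi_0$ of $\exp\g_0$. For $W\in\g_0$,
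$$
\pi(X)=\partial_s,\qquad \pi(W)=\pi_0(e^{s\ad X}W),\qquad
\pi_0(W)=\sum_{j<n}\frac{(-s)^j}{j!}\,\pi\big((\ad X)^jW\big).
$$
Since $\pi(Y)$ is a non-constant affine function of $s$, the claim follows by induction.

Now lift $s_j$ and $\partial_{s_j}$ to $\cU_{N_0}$. Consider the canonical commutation relations between these lifts, and the relations expressing a basis of $\g$ as polynomials in them. They have bounded order and belong to $\ker\pi$. The quotient of $\cU$ by these relations is a quotient of the Weyl algebra, mapped by $\pi$ onto the Weyl algebra. Hence they generate $\ker\pi$.
\end{proof}

\subsection{The height of a representation}

A linear form $\omega\in\g^*$ which vanishes on $[\g,\g]$ defines a character $\chi_\omega(\exp X)=e^{i\omega(X)}$. We call $\omega$ {\it horizontal} if $\chi_\omega$ is trivial on $\Gamma$, so that it is a function on $M$.

The space $L^2(M)$ is the orthogonal sum of its isotypic components $L^2_\pi$, each of which is a finite multiple of an irreducible representation $\pi$. Multiplication by $\chi_\omega$ maps $L^2_\pi$ onto $L^2_{\pi\otimes\chi_\omega}$.

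\begin{definition}
The height of an irreducible representation $\pi$ is
$$
H(\pi)=\inf\{|\omega| :\ \omega\neq0\ \text{horizontal},\ \pi\otimes\chi_\omega\simeq\pi\}\in[1,+\infty].
$$
\end{definition}

The height is computed by linear algebra, because
\begin{equation}\label{eq:twist}
\pi_\ell\otimes\chi_\omega\simeq\pi_\ell\quad\Longleftrightarrow\quad\omega(\g_\ell)=0 .
\end{equation}
Indeed, $\pi_\ell\otimes\chi_\omega=\pi_{\ell+\omega}$. The orbit of $\ell$ is Zariski closed, so it is stable under translation by $\omega$ if and only if it is stable under $\R\omega$. As $\omega$ is fixed by $G$, this means that $\omega$ belongs to the tangent space $\g_\ell^\perp$.

\section{Difference operators}\label{sec:diff}

In this section $P=\exp\p$ is a connected normal subgroup of $G$, and $\cH$ is a finite multiple of an irreducible representation $\pi$, with space of smooth vectors $\cH^\infty$. We assume that
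\begin{equation}\label{eq:hyp}
\pi\otimes\chi\not\simeq\pi\quad\text{for some unitary character $\chi$ of }\bar G=G/P .
\end{equation}
{\it All the constants of this section depend only on $\g$ and its inner product.} In particular, they do not depend on $\pi$, $P$ or $\chi$.

\subsection{The Leibniz formula}

We identify $\bar G$ with $\bar\g=\g/\p\simeq\p^\perp$ by the exponential map. Choose an orthonormal basis $Y_1,\dots,Y_d$ of $\bar\g$ such that $[Y_i,Y_j]$ is a combination of the $Y_l$ with $l>\max(i,j)$. Its structure constants are uniformly bounded. Let $Y^\alpha$ be the symmetrized monomials. They form a basis of $\cU(\bar\g)$, and $(Y^\alpha)^*=(-1)^{|\alpha|}Y^\alpha$.

The map $X\mapsto\bar X\otimes1+1\otimes X$ extends to a $*$-homomorphism
$$
\Delta:\cU\to\cU(\bar\g)\otimes\cU,\qquad \Delta A=\sum_\alpha Y^\alpha\otimes\Delta_\alpha A .
$$
Up to constant factors, the $\Delta_\alpha$ are the difference operators of \cite{FR,FF1} associated with the monomials $x^\alpha$ on $\bar G$. They vanish on $\cU_N$ for $|\alpha|>N$, and
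\begin{equation}\label{eq:coass}
\Delta_\eta\Delta_\beta=\tbinom{\beta+\eta}{\beta}\Delta_{\beta+\eta}.
\end{equation}
Let $\Theta$ be a linear map from a $\bar\g$-module to the operators on $\cH^\infty$ such that $[\pi(X),\Theta(\varphi)]=\Theta(\bar X\varphi)$. By induction on the order of $A\in\cU$,
\begin{equation}\label{eq:leibniz}
\pi(A)\,\Theta(\varphi)=\sum_\alpha\Theta(Y^\alpha\varphi)\,\pi(\Delta_\alpha A).
\end{equation}

\subsection{An elliptic estimate}

For a polynomial $p$ on $\R^d$, H\"ormander's function $\sum|\partial^\alpha p|^2$ gives estimates which depend only on the degree of $p$, see \cite{Ho}. We use a non-commutative version of this device.

\begin{proposition}\label{prop:ell}
There exists $A\in\cU_N$ with $\pi(A)=0$ such that the operators $a_\alpha=\pi(\Delta_\alpha A)$, $|\alpha|\le N$, have the following property. Every $u\in\cH^\infty$ can be written
$$
u=\sum_\alpha a_\alpha v_\alpha,\qquad v_\alpha\in\cH^\infty,\qquad \sum_{\alpha,\beta}\|a_\beta v_\alpha\|^2\le C\|u\|^2 .
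$$
\end{proposition}

\begin{proof}
$\bullet$ {\it Choice of $A$.} Set $I=\ker\pi$ and $\Psi=({\rm id}\otimes\pi)\circ\Delta$. If $\Psi(I)=0$, then applying $d\chi$ to the first factor shows that $I$ annihilates $\pi\otimes\chi$. By (R1) and (R2) this contradicts \eqref{eq:hyp}. Hence $\Psi(I\cap\cU_N)\ne0$ by Lemma~\ref{lem:gen}.

This finite dimensional space is stable under the involution, and $\g$ acts nilpotently on it by commutators with the $\Psi(X)$. It therefore contains a non-zero element
$$
\Psi(A)=\sum_\alpha Y^\alpha\otimes a_\alpha=\Psi(A)^*
$$
which commutes with all the operators $\bar X\otimes1+1\otimes\pi(X)$.

It follows that $i^{|\alpha|}a_\alpha$ is symmetric. Write $[\bar X,Y^\gamma]=\sum_\alpha r_{\alpha\gamma}(\bar X)Y^\alpha$; only indices with $|\alpha|=|\gamma|$ occur, since the monomials are symmetrized. Then
\begin{equation}\label{eq:cov}
[\pi(X),a_\alpha]=-\sum_{|\gamma|=|\alpha|}r_{\alpha\gamma}(\bar X)\,a_\gamma .
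\end{equation}
Thus the span of the $a_\alpha$ is a non-zero nilpotent $\bar\g$-module. It has a non-zero invariant element, so it contains the identity by (R1).

\medskip

$\bullet$ {\it Commutators.} We apply \eqref{eq:leibniz} to this module and to $\Delta_\beta A$. By \eqref{eq:coass} and \eqref{eq:cov},
$$
[a_\beta,a_\alpha]=\sum_{|\gamma|=|\alpha|,\ |\delta|>|\beta|}c_{\alpha\beta}^{\gamma\delta}\,a_\gamma a_\delta,
\qquad |c_{\alpha\beta}^{\gamma\delta}|\le C .
$$
Put $b_\alpha=(iL)^{|\alpha|}a_\alpha$, with $L\geq1$. These operators are symmetric, and their commutators are combinations of the products $b_\gamma b_\delta$ with coefficients $O(L^{-1})$. Set
$$
\Lambda=\sum_\alpha b_\alpha^2,\qquad E(v)=\sum_{\alpha,\beta}\|b_\beta b_\alpha v\|^2 .
$$
Then $E(v)-\|\Lambda v\|^2=\sum_{\alpha,\beta}([b_\alpha,b_\beta^2]b_\alpha v,v)$ is a combination, with coefficients $O(L^{-1})$, of boundedly many terms $(b_\gamma b_\delta v,b_{\gamma'}b_{\delta'}v)$. Each of these is at most $E(v)$ in modulus. We fix $L$ large enough, independently of $\pi$ and $P$, and obtain
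\begin{equation}\label{eq:max}
E(v)\le2\|\Lambda v\|^2,\qquad v\in\cH^\infty .
\end{equation}

\medskip

$\bullet$ {\it Surjectivity of $\Lambda$.} The quadratic form $\mathsf q(v)=\sum\|b_\alpha v\|^2$ is closable. It is bounded below by a positive multiple of $\|v\|^2$, since the span of the $b_\alpha$ contains the identity. Let $\Lambda_e$ be the Friedrichs extension of $\Lambda$; it is invertible.

By \eqref{eq:cov}, conjugation by $\pi(g)$ transforms the family $(b_\alpha)$ by an invertible matrix which is polynomial in $g$. Hence the operators $\Lambda_g=\pi(g)\Lambda_e\pi(g)^{-1}$ are given by a smooth family of bounded coercive forms on a fixed Hilbert space, the form domain of $\mathsf q$. By the Lax--Milgram lemma, $g\mapsto\Lambda_g^{-1}$ is smooth in operator norm.

If $u\in\cH^\infty$ and $v=\Lambda_e^{-1}u$, then $\pi(g)v=\Lambda_g^{-1}\pi(g)u$ is smooth in $g$. So $v\in\cH^\infty$ and $u=\sum b_\alpha(b_\alpha v)$. We take $v_\alpha=(iL)^{|\alpha|}b_\alpha v$ and use \eqref{eq:max}.
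\end{proof}

\subsection{Averages of a positive operator}

We give $Y_j$ and the coordinate $x_j$ the weight $w_j=2^j$, and we set
$$
[\alpha]=\sum_j w_j\alpha_j,\qquad K_t=\{x\in\bar G:\ |x_j|\le t^{w_j}\text{ for all }j\}.
$$
If $B$ is a bounded operator on $\cH$ which commutes with $\pi(P)$, then $B(x)=\pi(g)B\pi(g)^{-1}$ depends only on $x=gP$. The next statement is a uniform form of the fact that such a family cannot be integrable over $\bar G$. Its proof is a virial argument.

\begin{proposition}\label{prop:key}
There are $C,c>0$ such that, for every bounded operator $B\ge0$ which commutes with $\pi(P)$ and every $\rho\ge1$,
$$
\Big\|\int_{K_1}B(x)\,dx\Big\|\le C\rho^{-c}\,\Big\|\int_{K_\rho}B(x)\,dx\Big\| .
$$
\end{proposition}

\begin{proof}
We may assume that $\rho$ is large and that the norm on the right is one. Let $\bar\g$ act on functions by $Y\varphi(x)=\frac d{ds}\varphi(\exp(-sY)x)|_{s=0}$. For $\varphi\in C_c^\infty(\bar G)$, the operator $\Theta(\varphi)=\int\varphi(x)B(x)dx$ preserves $\cH^\infty$ and satisfies $[\pi(X),\Theta(\varphi)]=\Theta(\bar X\varphi)$. With $A$ as in Proposition~\ref{prop:ell}, formula \eqref{eq:leibniz} gives
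$$
\sum_\beta\Theta(Y^\beta\varphi)\,a_\beta=0 .
$$

Fix $v\in\cH^\infty$ with $\sum\|a_\beta v\|^2\le1$. The measures $\nu_{\beta\alpha}=(B(x)a_\beta v,a_\alpha v)\,dx$ form a non-negative matrix, and
\begin{equation}\label{eq:virial}
\sum_\beta\int Y^\beta\varphi\;d\nu_{\beta\alpha}=0\qquad\text{for all }\alpha .
\end{equation}
Set $m_j(t)=\sum_{[\alpha]=j}\nu_{\alpha\alpha}(K_t)$. Then $m_0=0$, since $a_0=0$, and $m_j(t)\le1$ for $t\le\rho$.

By the Baker--Campbell--Hausdorff formula, $Y_j$ acts as $\sum_lp_{jl}(x)\partial_{x_l}$, where $p_{jl}$ has bounded coefficients and weighted degree at most $w_l-w_j$. Hence, if $[\beta]\ge[\alpha]$, the polynomial $Y^\beta((-x)^\alpha/\alpha!)$ is constant. Its value at $0$ is $\delta_{\alpha\beta}$. Fix $\zeta\in C_c^\infty(K_2)$ equal to $1$ near $K_1$, and take in \eqref{eq:virial}
$$
\varphi(x)=\frac{(-x)^\alpha}{\alpha!}\,\zeta(t^{-w_1}x_1,\dots,t^{-w_d}x_d),\qquad 1\le t\le\rho/2 .
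$$
This function is supported in $K_{2t}$ and $|Y^\beta\varphi|\le Ct^{[\alpha]-[\beta]}$. Moreover $Y^\beta\varphi=\delta_{\alpha\beta}$ on $K_t$ when $[\beta]=[\alpha]$. We separate the terms with $[\beta]$ equal to, larger than and smaller than $j=[\alpha]$. The Cauchy--Schwarz inequality yields
$$
m_j(t)\le C\big(m_j(2t)-m_j(t)\big)+Ct^{-1}+Ct^j\max_{i<j}m_i(2t)^{1/2}.
$$
With $\theta=C/(C+1)<1$, this implies
\begin{equation}\label{eq:hole}
m_j(t)\le\theta\,m_j(2t)+t^{-1}+t^j\max_{i<j}m_i(2t)^{1/2}.
\end{equation}

Suppose that $m_i(\rho^a)\le C\rho^{-a}$ for all $i<j$, with $0<a\le1$; this is true for $j=1$. Let $b=a/(8j)$. For $\rho^b\le t\le\rho^{2b}$, the last two terms of \eqref{eq:hole} are $O(\rho^{-b})$. Iterating, we get
$$
m_j(\rho^b)\le\theta^{\lfloor b\log_2\rho\rfloor}+C\rho^{-b}.
$$
So the hypothesis holds for $j+1$ with a smaller $a$. After at most $2^nN$ steps, $m_j(1)\le C\rho^{-c}$ for all $j$.

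Writing $B_1=\int_{K_1}B(x)dx$, we have proved that
$$
\|B_1^{1/2}a_\alpha v\|^2\le C\rho^{-c}\sum_\beta\|a_\beta v\|^2,\qquad v\in\cH^\infty .
$$
By Proposition~\ref{prop:ell}, $\|B_1^{1/2}u\|^2\le C\rho^{-c}\|u\|^2$ for all $u\in\cH^\infty$.
\end{proof}

\section{Quantum unique ergodicity}\label{sec:QUE}

\subsection{The discrepancy of a representation}

If $\pi$ occurs in $L^2(M)$, we set
$$
\mathcal D(\pi)=\sup\left|\int_Mf|u|^2dx-\int_Mf\,dx\right|,
$$
where the supremum is over the $1$-Lipschitz functions $f$ and the unit vectors $u\in L^2_\pi$.

\begin{theorem}\label{thm:QUE}
Let $M$ be a compact nilmanifold. There are $C,c>0$ such that, for every irreducible representation $\pi$ occurring in $L^2(M)$,
$$
H(\pi)^{-1}\le\mathcal D(\pi)\le C\,H(\pi)^{-c}.
$$
\end{theorem}

\begin{remark}
In particular, for a sequence $(\pi_k)$ of such representations, the following are equivalent:
\begin{enumerate}
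\item $|u_k|^2dx$ converges weakly to $dx$ for every choice of unit vectors $u_k\in L^2_{\pi_k}$;
\item no non-trivial character $\chi$ of $M$ satisfies $\pi_k\otimes\chi\simeq\pi_k$ for infinitely many $k$.
\end{enumerate}
\end{remark}

The lower bound is elementary. If $\pi\otimes\chi_\omega\simeq\pi$, then $L^2_\pi$ is stable under multiplication by continuous functions of $\chi_\omega$. As it is also stable under translations, it contains unit vectors supported arbitrarily close to $\{\chi_\omega=1\}$. It remains to take $f=|\omega|^{-1}{\rm Re}\,\chi_\omega$.

\subsection{Test functions}

From now on in this section, constants depend only on $M$ and the basis fixed in Section~\ref{sec:nil}. We decompose $L^2(M)$ into irreducible subspaces, and choose in each of them an orthonormal basis of eigenfunctions of the Riemannian Laplacian. This gives a basis $(e_i)$ of $L^2(M)$. If $e_i$ has eigenvalue $\lambda_i\geq 0$, we call $\mu_i=2+\sqrt{\lambda_i}$ its frequency. We have
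\begin{equation}\label{eq:sob}
\#\{i:\mu_i\le\nu\}\le C\nu^n,\qquad\|e_i\|_{C^l}\le C_l\mu_i^{l+n},\qquad|(f,e_i)|\le C_l\mu_i^{-l}\|f\|_{C^l}.
\end{equation}

For an irreducible subspace $\sigma$, let $\n_\sigma$ be the ideal of the $X\in\g$ which vanish on $\sigma$, and $\p_\sigma$ the ideal of those which act as scalars. By Schur's lemma, $\p_\sigma/\n_\sigma$ is the centre of $\g/\n_\sigma$. It is non-zero unless $\sigma$ consists of the constants.

\begin{lemma}\label{lem:decay}
Let $f=e_i$ have frequency $\mu$ and belong to an infinite dimensional irreducible subspace $\sigma$.
\begin{enumerate}
\item There is a horizontal $\omega\ne0$ which vanishes on $\p_\sigma$ and satisfies $|\omega|\le\mu^C$.
\item For all $g\in G$, we have $|(R(g)f,f)|\le\mu^C\big(1+{\rm dist}(\log g,\p_\sigma)\big)^{-c}$.
\end{enumerate}
\end{lemma}

The decay of matrix coefficients modulo the projective kernel is due to Howe and Moore \cite{HM}. We need to know how it depends on $\sigma$, so a proof is given in Appendix~A.

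\subsection{Proof of Theorem~\ref{thm:QUE}}

Let $\cH=L^2_\pi$, let $\Pi$ be the orthogonal projection onto $\cH$, and fix a finite number $H$ with $1\le H\le H(\pi)$. For $f\in C(M)$, let $T(f)=\Pi f\Pi$, acting on $\cH$. Then
$$
\|T(f)\|\le\|f\|_\infty,\qquad T(f)^*=T(\bar f),\qquad R(g)T(f)R(g)^{-1}=T(R(g)f).
$$
We call $\dim\g/\n_\sigma$ the rank of the functions $e_i\in\sigma$. We prove by induction on $j$ that
\begin{equation}\label{eq:ind}
\|T(e_i)\|\le\mu_i^CH^{-c}\qquad\text{for all non-constant $e_i$ of rank at most }j .
\end{equation}
This is void for $j=0$. By \eqref{eq:sob}, it implies that, for some $l$,
\begin{equation}\label{eq:ind2}
\Big\|T(h)-\int_Mh\,dx\Big\|\le CH^{-c}\|h\|_{C^l}
\end{equation}
for all smooth $h$ whose expansion involves only ranks at most $j$. For $j=n$, the theorem follows from \eqref{eq:ind2} by mollifying $f$ at a scale equal to a small negative power of $H$.

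Assume \eqref{eq:ind2} for $j-1$. Let $f=e_i\in\sigma$ have rank $j$ and frequency $\mu$. We may suppose that $H\ge\mu^{C_0}$, where $C_0$ is a large constant, since otherwise \eqref{eq:ind} follows from $\|f\|_\infty\le\mu^C$.

If $\dim\sigma=1$, then $f$ is a multiple of some $\chi_\omega$ with $0<|\omega|\le\mu<H$. It maps $\cH$ into another isotypic component, so $T(f)=0$. Assume therefore that $\dim\sigma=\infty$, and set $P=\exp\p_\sigma$. By Lemma~\ref{lem:decay}~(1) and the definition of the height, hypothesis \eqref{eq:hyp} holds. We use the notation of Section~\ref{sec:diff} and put
$$
\rho=H^{c_1},\qquad\nu=\rho^{C_1}.
$$
We choose first $C_1$ large, then $c_1$ small, and finally $C_0\ge1/c_1$, so that $\rho\ge\mu$.

\medskip

$\bullet$ {\it A Bessel inequality.} This step adapts Furstenberg's argument for skew products \cite{Fu}. Let $F$ be the span of the $e_a\in\sigma$ with $\mu_a\le\nu$. The products $\bar e_be_a$ are $P$-invariant, so their expansions involve only ranks less than $j$. By \eqref{eq:sob} and \eqref{eq:ind2}, for $v_a\in\cH$,
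\begin{align*}
\Big\|\sum_aT(e_a)v_a\Big\|^2\le\Big\|\sum_ae_av_a\Big\|^2
&=\sum_{a,b}\big(T(\bar e_be_a)v_a,v_b\big)\\
&\le(1+\nu^CH^{-c})\sum_a\|v_a\|^2 .
\end{align*}
If $c_1$ is small in terms of $C_1$, the map $h\otimes v\mapsto T(h)v$ thus has norm at most $2$ from the Hilbert tensor product $F\otimes\cH$ to $\cH$. The same holds for the space $\bar F$ of conjugate functions. By composition, the map
\begin{equation}\label{eq:tensor}
\begin{aligned}
(F\otimes\bar F)^{\otimes k}\otimes\cH&\longrightarrow\cH,\\
h_1\otimes\dots\otimes h_{2k}\otimes v&\longmapsto T(h_1)\cdots T(h_{2k})v
\end{aligned}
\end{equation}
has norm at most $4^k$.

\medskip

$\bullet$ {\it Tensor powers.} The function $\phi(g)=|(R(g)f,f)|$ is defined on $\bar G$. By Lemma~\ref{lem:decay}~(2), there is an integer $k$, depending only on $M$, such that $\int_{\bar G}\phi^{2k}\le\mu^C$. For $x\in\bar G\simeq\p_\sigma^\perp$, set
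$$
f_x=R(\exp x)f,\qquad S(x)=\big(T(f_x)T(f_x)^*\big)^k .
$$
Since $P$ acts on $f$ by scalars of modulus one, $S(0)$ commutes with $R(P)$. The operators $S(x)$ are its conjugates.

For $x\in K_\rho$, the norms $\|f_x\|_{C^l}$ are bounded by powers of $\rho$. Let $f'_x$ be the orthogonal projection of $f_x$ onto $F$, and define $S'(x)$ with $f_x'$ in place of $f_x$. By \eqref{eq:sob}, $\|f_x-f'_x\|_\infty\le\rho^C/\nu$. If $C_1$ is large, it follows that
$$
\|S(x)-S'(x)\|\le|K_\rho|^{-1/2},\qquad x\in K_\rho.
$$
Let $v\in L^2(K_\rho;\cH)$. By \eqref{eq:tensor} and Young's inequality,
\begin{align*}
\Big\|\int_{K_\rho}S'(x)v(x)\,dx\Big\|^2
&\le16^k\,\Big\|\int_{K_\rho}(f_x\otimes\bar f_x)^{\otimes k}\otimes v(x)\,dx\Big\|^2\\
&=16^k\iint\phi(y^{-1}x)^{2k}\,(v(x),v(y))\,dx\,dy\ \le\ \mu^C\|v\|^2 .
\end{align*}
The same bound then holds for $S$. Passing to the adjoint, we obtain
$$
\Big\|\int_{K_\rho}S(x)^2dx\Big\|\le\mu^C .
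$$

\medskip

$\bullet$ {\it Conclusion.} Proposition~\ref{prop:key}, applied to $B=S(0)^2$, gives
$$
\Big\|\int_{K_1}B(x)\,dx\Big\|\le\mu^C\rho^{-c}.
$$
On the other hand, $\|B\|\le\mu^{C_2}$ and $\|B(x)-B\|\le\mu^{C_2}|x|$ for some constant $C_2$. Choose a unit vector $v$ with $(Bv,v)\ge\frac34\|B\|$, and integrate $(B(x)v,v)$ over the ball $|x|\le\frac14\mu^{-C_2}\|B\|$, which is contained in $K_1$. We get
$$
\|B\|^{n+1}\le\mu^C\rho^{-c}.
$$
Since $\|B\|=\|T(f)\|^{4k}$ and $\rho=H^{c_1}$, this is \eqref{eq:ind} for the rank $j$. The theorem is proved. \qed

\section{Quantum ergodicity}\label{sec:QE}

An orthonormal basis $(\varphi_j)$ of eigenfunctions, ordered by non-decreasing eigenvalues $E_j$, is called {\it quantum ergodic} (in position) if
$$
\frac1J\sum_{j\le J}\left|\int_Mf|\varphi_j|^2dx-\int_Mf\,dx\right|^2\longrightarrow0\qquad\text{for all }f\in C(M).
$$
Equivalently, $|\varphi_j|^2dx$ converges weakly to $dx$ along a subsequence of density one.

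\subsection{Quasi-quadratic Lie algebras}

A form $\ell\in\g^*$ is regular if $\dim\g_\ell$ is minimal. The sum of the stabilizers of the regular forms is an ideal, the Frobenius semiradical of Ooms \cite{Oo}, whose terminology we follow.

\begin{definition}
The Lie algebra $\g$ is quasi-quadratic if it is spanned by the stabilizers of its regular forms.
\end{definition}

For $\omega\in[\g,\g]^\perp$, let $\Delta_\omega$ be the derivation of $\cU$ which extends $\omega$. It preserves the Casimir operators, and
\begin{equation}\label{eq:exp}
(\pi\otimes\chi_{t\omega})(A)=\pi(e^{it\Delta_\omega}A).
\end{equation}
Under symmetrization, $\Delta_\omega$ becomes the derivative in the direction $\omega$. By (R3), it vanishes on all Casimir operators if and only if $\omega$ vanishes on all regular stabilizers. These $\omega$ form a rational subspace, since the centre of $\cU$ is defined over $\mathbb Q$. Finally, every proper ideal is annihilated by a non-zero element of $[\g,\g]^\perp$. We conclude that:
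\begin{enumerate}
\item[(Q1)] If $\g$ is quasi-quadratic and $\omega\ne0$, then $\Delta_\omega\Omega\ne0$ for some Casimir operator $\Omega$.
\item[(Q2)] Otherwise, there is a horizontal $\omega\neq0$ such that $\Delta_\omega\Omega=0$ for all Casimir operators $\Omega$.
\end{enumerate}

Here is a first consequence of Theorem~\ref{thm:QUE}, which needs no grading.

\begin{corollary}
Assume that $\g$ is quasi-quadratic, and equip $M$ with any Riemannian metric induced by a left-invariant metric of $G$. Every orthonormal basis of Laplace eigenfunctions whose elements each lie in an isotypic component is quantum ergodic.
\end{corollary}

\begin{proof}
Fix a horizontal $\omega\ne0$, and let $A=\Delta_\omega\Omega\neq0$ be given by (Q1). If $\pi\otimes\chi_\omega\simeq\pi$, the polynomial $t\mapsto(\pi\otimes\chi_{t\omega})(\Omega)$ is periodic, hence constant, and $A$ annihilates $L^2_\pi$.

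The principal symbol of $A$ is non-zero almost everywhere. So there is a pseudodifferential operator $B$ such that $1-BA$ has order zero and a principal symbol of arbitrarily small norm in $L^2(S^*M)$. By the microlocal Weyl law for $(1-BA)^*(1-BA)$, the $\varphi_j$ annihilated by $A$ have density zero. Thus, for every $H$, those which belong to representations of height at most $H$ have density zero. We conclude with Theorem~\ref{thm:QUE}.
\end{proof}

\subsection{Rockland operators}

We now assume that $\g=\bigoplus_{w\ge1}\g_w$ is graded, with integer weights, dilations $\delta_\eps$ and homogeneous dimension $Q$. Let $\cR\in\cU$ be a positive Rockland operator of homogeneous degree $m$, see \cite{FR}. The main example is a sub-Laplacian on a stratified group.

\begin{theorem}\label{thm:QE}
The following assertions are equivalent.
\begin{enumerate}
\item The Lie algebra $\g$ is quasi-quadratic.
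\item For every real $V\in L^\infty(M)$, every eigenbasis of $\cR+V$ is quantum ergodic.
\item Every eigenbasis of $\cR$ is quantum ergodic.
\item For every real $V\in C^\infty(M)$, some eigenbasis of $\cR+V$ is quantum ergodic.
\end{enumerate}
\end{theorem}

Assertion (4) shows that, when quantum ergodicity fails, this is not merely a matter of choosing a basis badly. Clearly (2) implies (3) and (4). Before proving the other implications, we recall some standard facts \cite{FR,Fi,Hu}.

For $\kappa\in\cS(G)$ we write $\pi(\kappa)=\int\kappa(g)\pi(g)dg$. Products between elements of $\cU$ and of $\cS(G)$ are convolutions, so that every $\pi$ is multiplicative. For $F\in\cS(\R)$ there is $\kappa_F\in\cS(G)$ with $\pi(\kappa_F)=F(\pi(\cR))$ in every unitary representation. If $A\in\cU$ is homogeneous of degree $k$, then, uniformly in $\pi$,
\begin{equation}\label{eq:rock}
\|\pi(A)v\|\le C\|(1+\pi(\cR))^{k/m}v\| .
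\end{equation}
If $\pi$ is irreducible, $\pi(\cR)$ has compact resolvent.

For $a\in C^\infty(M)\otimes\cS(G)$, the semi-classical operator of \cite{FF1,Fi} is, with our conventions,
$$
\Op(a)u(x)=\int_Ga(x,g)\,u(x\,\delta_\eps g)\,dg .
$$
It is bounded uniformly in $\eps$. Its kernel is $\eps^{-Q}\sum_{\gamma\in\Gamma}a(x,\delta_\eps^{-1}(x^{-1}\gamma y))$, whence
\begin{equation}\label{eq:HS}
\eps^Q\|\Op(a)\|_{HS}^2\longrightarrow\|a\|^2_{L^2(M\times G)}\qquad(\eps\to0).
\end{equation}
In the same way $\Tr(fe^{-t\cR})=t^{-Q/m}(c_0\int f\,dx+o(1))$ with $c_0>0$. By Duhamel's formula this remains true for $\cR+V$. By Karamata's theorem, any eigenbasis of $\cR+V$ satisfies
\begin{equation}\label{eq:weyl}
\#\{j:E_j\le\eps^{-m}\}\sim c_0'\eps^{-Q},\qquad
\frac1J\sum_{j\le J}\int_Mf|\varphi_j|^2dx\longrightarrow\int_Mf\,dx .
\end{equation}
Finally, fix $F_0\in C_c^\infty(\R)$ equal to $1$ on $[-1,2]$. Since $\|(\cR-E_j)\varphi_j\|\le\|V\|_\infty$,
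\begin{equation}\label{eq:cut}
\Op(1\otimes\kappa_{F_0})\varphi_j=F_0(\eps^m\cR)\varphi_j=\varphi_j+O(\eps^m)\qquad\text{if }E_j\le\eps^{-m}.
\end{equation}

\subsection{The quasi-quadratic case}

We prove that (1) implies (2). The next two lemmas are proved in Appendix~B. ``Almost every'' refers to the Plancherel measure.

\begin{lemma}\label{lem:central}
If $\Omega=\Omega^*$ is a Casimir operator and $\kappa\in\cS(G)$, there is $\kappa^\Omega\in\cS(G)$ such that $\pi(\kappa^\Omega)=e^{i\pi(\Omega)}\pi(\kappa)$ for almost every $\pi$.
\end{lemma}

\begin{lemma}\label{lem:band}
Let $\g$ be quasi-quadratic and let $0\neq\omega\in[\g,\g]^\perp$. For almost every $\pi$ and every eigenprojection $P_E$ of $\pi(\cR)$, the operator $P_E\,\pi(i\Delta_\omega\cR)P_E$ is a non-zero real multiple of $P_E$.
\end{lemma}

Let $(\varphi_j)$ be an eigenbasis of $\cR+V$. By \eqref{eq:HS}, the seminorm
$$
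a\longmapsto\limsup_{\eps\to0}\Big(\eps^Q\sum_{E_j\le\eps^{-m}}|(\Op(a)\varphi_j,\varphi_j)|^2\Big)^{1/2}
$$
extends continuously to $L^2(M\times G)$. Let $\mathcal N$ be its kernel, which is a closed subspace. By \eqref{eq:weyl} and \eqref{eq:cut}, it suffices to prove that $f\otimes\kappa_{F_0}\in\mathcal N$ for every smooth vector $f$ of a non-trivial irreducible subspace $\sigma\subset L^2(M)$.

\medskip

$\bullet$ {\it Commutators.} Let $w$ be the least weight such that $\g_w\not\subset\n_\sigma$. Choose a basis $X_1,\dots,X_s$ of a complement of $\n_\sigma\cap\g_w$ in $\g_w$. Let $\omega_1,\dots,\omega_s$ be the dual forms, extended by zero on $\n_\sigma\cap\g_w$ and on the other layers. They vanish on $[\g,\g]$, since $[\g,\g]\cap\g_w$ is spanned by brackets of elements of lower weight.

The value of $\cR$ in the representation $\chi_{t\omega_1}$ is a polynomial in $t$, homogeneous of degree $m/w$ and positive for $t\ne0$. Hence $m\ge2w$. The Leibniz formula gives, in operator norm,
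\begin{align*}
[\eps^m\cR,\Op(f\otimes\kappa)]={}&\Op(f\otimes[\cR,\kappa])\\
&+\eps^w\Op\Big(\sum_{r=1}^sX_rf\otimes(\Delta_{\omega_r}\cR)\kappa\Big)+O(\eps^{w+1}).
\end{align*}
The diagonal matrix elements of the left-hand side in the basis $(\varphi_j)$ are $O(\eps^m)$. Therefore $\mathcal N$ contains the elements
\begin{align}
&f\otimes[\cR,\kappa],&&\kappa\in\cS(G),\label{eq:N1}\\
&\textstyle\sum_rX_rf\otimes(\Delta_{\omega_r}\cR)\kappa,&&\kappa\in\cS(G),\quad[\cR,\kappa]=0,\label{eq:N2}
\end{align}
for all smooth $f\in\sigma$.

\medskip

$\bullet$ {\it Their orthogonal complement.} Let $b\in\sigma\otimes L^2(G)$ be orthogonal to all these elements. It is enough to show that $b$ is orthogonal to $f\otimes\kappa_{F_0}$. By the Plancherel theorem, $b$ is a field $b(\pi)\in\sigma\otimes HS(\cH_\pi)$.

In \eqref{eq:N1} and \eqref{eq:N2} we may replace $\kappa$ by $\kappa^\Omega$. By (R3) and the injectivity of the Euclidean Fourier transform, an integrable function of $\pi$ which is orthogonal to all the functions $e^{i\pi(\Omega)}$ vanishes almost everywhere. So the orthogonality relations hold for almost every $\pi$ separately. By separability, the exceptional set can be chosen independent of $f$ and $\kappa$.

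Fix $\pi$ outside this set, and such that Lemma~\ref{lem:band} holds for $\omega_1,\dots,\omega_s$. Each $P_E$ is of the form $\pi(\kappa_F)$, and by irreducibility the $P_E\pi(\kappa)P_{E'}$ span all the maps between the two eigenspaces. Hence \eqref{eq:N1} shows that $b(\pi)=\sum_EP_Eb(\pi)P_E$.

Let $h_E=\Tr(P_Eb(\pi))\in\sigma$. By \eqref{eq:N2} and Lemma~\ref{lem:band}, there is a non-zero real combination $X$ of $X_1,\dots,X_s$ such that $(h_E,Xf)=0$ for all smooth $f\in\sigma$. Thus $h_E$ is fixed by $\exp(\R X)$, with $X\notin\n_\sigma$. If $X\in\p_\sigma$, it acts by a non-zero scalar. If $X\notin\p_\sigma$, all matrix coefficients of $\sigma$ tend to zero along $\exp(\R X)$, by Lemma~\ref{lem:decay}~(2) and irreducibility. In both cases $h_E=0$.

It follows that $b(\pi)$ is orthogonal to $f\otimes F_0(\pi(\cR))$ for almost every $\pi$. This proves (2). \qed

\subsection{The other Lie algebras}

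Assume that $\g$ is not quasi-quadratic, and take $\omega$ as in (Q2). We set $V_0={\rm Re}\,\chi_\omega$ and consider $\cR+\tau V_0$, for $\tau\in\R$.

The centre of $\cU$ is graded, so the derivations attached to the homogeneous components of $\omega$ also vanish on it. We apply (R4) to each of them, take homogeneous parts and use a common denominator. This gives a homogeneous Casimir operator $\Omega\ne0$, of degree $k$, and a sum $W$ of homogeneous elements of degrees less than $k$, such that
$$
[X,W]=\omega(X)\,\Omega,\qquad X\in\g .
$$

\medskip

$\bullet$ {\it A localized basis.} Let $\pi$ occur in $L^2(M)$ with $\pi(\Omega)\ne0$, and put $y=\pi(W)/\pi(\Omega)$. Since $\pi(\Delta_\omega A)=[\pi(A),y]$, the derivation $\Delta_\omega$ preserves $\ker\pi$. By \eqref{eq:exp} and (R2), $\pi\otimes\chi_{t\omega}\simeq\pi$ for all $t$. Hence $\pi$ is induced from $\exp(\ker\omega)$, see \cite[\S2.5]{CG}.

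In the induced model, multiplication by the variable $s=\omega(\log g)$ preserves the smooth vectors and has the same commutators with $\pi(\g)$ as $y$. So $y-s$ is a scalar. The self-adjoint operator $y_0=s+{\rm Re}(y-s)$ satisfies $\|y_0v\|\le\|yv\|$ and
$$
\pi(g)e^{iy_0}\pi(g)^{-1}=\chi_\omega(g)e^{iy_0}.
$$
By Schur's lemma, multiplication by $\chi_\omega$ acts on $L^2_\pi=\cH_\pi\otimes\C^r$ as $e^{iy_0}\otimes U$, with $U$ unitary. Diagonalizing $U$, we split $L^2_\pi$ into copies of $\cH_\pi$ on which $\chi_\omega=\theta e^{iy_0}$, with $|\theta|=1$.

These copies reduce $\cR+\tau V_0$, and so does their orthogonal complement $\ker\Omega$. Let $(\varphi_j)$ be an eigenbasis subordinate to this decomposition. Since $V_0$ is smooth, \eqref{eq:rock} gives $\|W\varphi_j\|\le C\eps^{1-k}$ for $E_j\le\eps^{-m}$. Consequently there are numbers $\theta_j$ of modulus one such that
\begin{equation}\label{eq:loc}
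\|(\chi_\omega-\theta_j)\varphi_j\|\le C\eps^{1/2}\qquad\text{if }E_j\le\eps^{-m}\text{ and }\|\eps^k\Omega\varphi_j\|\ge\eps^{1/2}.
\end{equation}

For the remaining $j$ with $E_j\le\eps^{-m}$, and any fixed $\kappa\in\cS(G)$, formula \eqref{eq:cut} gives
$$
\Op\big(1\otimes(\kappa_{F_0}-\kappa\Omega)\big)\varphi_j=\varphi_j+O(\eps^{1/2}).
$$
By \eqref{eq:HS}, their number is at most $(\|\kappa_{F_0}-\kappa\Omega\|^2+o(1))\eps^{-Q}$. As $\pi(\Omega)\ne0$ almost everywhere, $\cS(G)\Omega$ is dense in $L^2(G)$. So this number is $o(\eps^{-Q})$.

\medskip

$\bullet$ {\it Conclusion.} By \eqref{eq:loc} and \eqref{eq:weyl},
\begin{equation}\label{eq:half}
\lim_{J\to\infty}\frac1J\sum_{j\le J}(V_0\varphi_j,\varphi_j)^2
=\lim_{J\to\infty}\frac1J\sum_{j\le J}(V_0^2\varphi_j,\varphi_j)=\frac12 ,
\end{equation}
whereas $V_0$ has mean zero. For $\tau=0$, this contradicts (3).

The eigenvalues and eigenvectors of $\cR+\tau V_0$ can be chosen analytic in $\tau\in\R$ \cite[Theorem VII.3.9]{Ka}. Outside a countable set of values of $\tau$, two eigenvalue branches meet only if they are identical. For such a $\tau$, the compression of $V_0$ to each eigenspace is a scalar, namely the derivative of the branch. The numbers $(V_0\varphi_j,\varphi_j)$ are then the same for all eigenbases, and \eqref{eq:half} contradicts (4). This completes the proof of Theorem~\ref{thm:QE}. \qed

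\section{Examples}\label{sec:ex}

\subsection{Step two}

Let $\g=\mathfrak v\oplus\mathfrak z$ be stratified of step two, and let $B(\lambda)=\lambda([\cdot,\cdot])$ be the skew-symmetric form on $\mathfrak v$ attached to $\lambda\in\mathfrak z^*$. If $\ell$ restricts to $\lambda$, then $\g_\ell=\ker B(\lambda)\oplus\mathfrak z$. So $\g$ is quasi-quadratic if and only if the kernels of the forms $B(\lambda)$ of maximal rank span $\mathfrak v$.

For H-type groups these kernels are zero. All the infinite dimensional representations then have the smallest possible height, and the assertions of Theorem~\ref{thm:QE} fail. For the free algebra of step two, they hold exactly when the number of generators is odd.

\subsection{Step three}

The Cartan algebra is defined by
$$
[X_1,X_2]=X_3,\qquad[X_1,X_3]=X_4,\qquad[X_2,X_3]=X_5 .
$$
If $(\ell_4,\ell_5)\ne0$, then $\g_\ell$ is spanned by the centre and $\ell_5X_1-\ell_4X_2+\ell_3X_3$. This algebra is therefore quasi-quadratic. Take a lattice for which this basis is rational. If $\pi_\ell$ occurs in $L^2(M)$, then $(\ell_4,\ell_5)$ is proportional to a pair $(a,b)$ of coprime integers. By \eqref{eq:twist}, the height is comparable to $|a|+|b|$. Every function of $L^2_{\pi_\ell}$ is thus equidistributed up to an error $O((|a|+|b|)^{-c})$.

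The Engel algebra is the quotient by $\R X_5$. Its regular stabilizers lie in the span of $X_2,X_3,X_4$, so it is not quasi-quadratic.

\subsection{Arbitrary step}

If $\g$ carries a non-degenerate invariant symmetric bilinear form, the vector dual to $\ell$ belongs to $\g_\ell$. Since regular forms are dense, $\g$ is then quasi-quadratic. This applies to $\g=\mathfrak h\ltimes\mathfrak h^*$, for any nilpotent $\mathfrak h$.

Let $\mathfrak h$ be free nilpotent of step $r$ on at least two generators. Then $\g$ is rational, and it is stratified of step $r$ with layers $\mathfrak h_j\oplus\mathfrak h_{r+1-j}^*$. On its nilmanifolds, every eigenbasis of every invariant sub-Laplacian of this stratification is quantum ergodic, whatever bounded potential is added.

\section{Appendix A - Decay of matrix coefficients}

This appendix contains the proof of Lemma~\ref{lem:decay}. We write $\n=\n_\sigma$ and $\p=\p_\sigma$. Note that $\|Xf\|\le\mu|X|$ for $X\in\g$.

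\begin{proof}
$\bullet$ {\it Rationality.} Set $\n_0=0$. Given an ideal $\n_j\subset\n$, let $\p_j=\{X:[X,\g]\subset\n_j\}$. By Schur's lemma, $\p_j$ acts on $\sigma$ by $i\xi_j$, where $\xi_j$ is a linear form of norm at most $\mu$. Let $\n_{j+1}=\ker\xi_j$. The sequence $(\n_j)$ is stationary after at most $n$ steps. Its limit is $\n$, because a non-zero ideal of a nilpotent Lie algebra meets the centre, and then $\p_j=\p$.

Some smooth function of $\sigma$ does not vanish at the base point of $M$, which is fixed by $\Gamma$. So $e^{i\xi_j}=1$ on $\p_j\cap\Z^n$. By Cramer's rule and induction, $\n_j$ and $\p_j$ are spanned by integer vectors of norm at most $\mu^C$.

As $\dim\sigma=\infty$, we have $\p\neq\g$, hence $\p+[\g,\g]\ne\g$. There is then a non-zero integer form of norm at most $\mu^C$ which vanishes on this subspace. A fixed multiple of it is horizontal, which proves (1).

We now work in $G/\exp\n$. The centre of its Lie algebra is $\p/\n=\R Z$, with $|Z|=1$. We write $|g|={\rm dist}(\log g,\R Z)$ and $L(g)=\|\Ad_g-1\|$. The bounds above give
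$$
|\sigma(Z)|\ge\mu^{-C},\qquad\|\ad X\|\ge\mu^{-C}{\rm dist}(X,\R Z).
$$
Since $\ad(\log g)=\log\Ad_g$, we deduce that $1+|g|\le\mu^C(1+L(g))^n$.

\medskip

$\bullet$ {\it Decay.} Let $\phi(g)=|(\sigma(g)f,f)|$. We prove (2) for $g$ in the $j$-th term of the ascending central series, by induction on $j$. It suffices to show that $\phi(g)\le\mu^CL^{-c}$ when $L=L(g)\ge16$. There is nothing to prove for $j=1$.

Suppose first that ${\rm dist}(\Ad_gY-Y,\R Z)\le L^{1/2}$ for all unit vectors $Y$. For a suitable unit vector $Y$ we have $\Ad_gY=tZ+Y'$, with $|t|\ge L/2$ and $|Y'|\le1+L^{1/2}$. Pairing the identity $\sigma(g)\sigma(Y)f=\sigma(\Ad_gY)\sigma(g)f$ with $f$ gives
$$
|t|\,|\sigma(Z)|\,\phi(g)\le\mu(2+L^{1/2}),
$$
which is the required bound.

Otherwise, choose a unit vector $Y$ with ${\rm dist}(\Ad_gY-Y,\R Z)>L^{1/2}$. The elements $h_s=g\exp(-sY)g^{-1}\exp(sY)$ belong to the previous term of the central series, and
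$$
\big(\sigma(g)\sigma(\exp sY)f,\sigma(\exp sY)f\big)=\big(\sigma(g)f,\sigma(h_s)f\big).
$$
We average over $0\le s\le\eta=L^{-1/4}$ and use the Cauchy--Schwarz inequality:
$$
\phi(g)\le2\mu\eta+\Big(\eta^{-2}\int_0^\eta\!\!\int_0^\eta\phi(h_{s'}^{-1}h_s)\,ds\,ds'\Big)^{1/2}.
$$
The map $(s,s')\mapsto\log(h_{s'}^{-1}h_s)$ modulo $\R Z$ is polynomial of bounded degree, and its derivative in $s$ at the origin has norm at least $L^{1/2}$. Its supremum on $[0,\eta]^2$ is therefore at least $cL^{1/4}$. By the Remez inequality, $|h_{s'}^{-1}h_s|\ge L^{1/8}$ outside a subset of relative measure $O(L^{-c})$. The induction hypothesis and the bound $\phi\le1$ conclude the proof.
\end{proof}

\section{Appendix B - Casimir operators and eigenvalue branches}

\begin{proof}[Proof of Lemma~\ref{lem:central}]
Define $\kappa_t\in L^2(G)$, for $0\le t\le1$, by $\pi(\kappa_t)=e^{it\pi(\Omega)}\pi(\kappa)$. For all $A\in\cU$ we have $\|A\kappa_t\|=\|A\kappa\|$ and $\partial_tA\kappa_t=i\Omega A\kappa_t$.

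Let $\langle g\rangle\ge1$ be smooth, and homogeneous of degree one outside a compact set. We show by induction on $k$ that $\langle g\rangle^kA\kappa_t$ is bounded in $L^2(G)$ for all $A$. Take $\zeta\in C_c^\infty(G)$ equal to $1$ near the identity, and set $\psi_r=\langle g\rangle^k\zeta(\delta_r^{-1}g)$ for $r\ge1$. Since $\Omega$ is symmetric,
$$
\|\psi_rA\kappa_t\|\le\|\psi_rA\kappa\|+\int_0^t\|[\Omega,\psi_r]A\kappa_s\|\,ds .
$$
The commutator is a sum of elements of $\cU$ with coefficients $O(\langle g\rangle^{k-1})$, uniformly in $r$. We use the induction hypothesis and let $r\to\infty$. By the Sobolev inequality, $\kappa^\Omega=\kappa_1$ is a Schwartz function.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:band}]
As in Thomas's theorem for periodic Schr\"odinger operators \cite{Th}, the point is to exclude constant analytic branches. By (Q1) and (R3), there is a Casimir operator $\Omega$ such that $\pi(\Delta_\omega\Omega)\ne0$ for almost every $\pi$. Fix such a $\pi$ and set $\pi_t=\pi\otimes\chi_{t\omega}$.

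By \eqref{eq:exp} and \eqref{eq:rock}, the operators $\pi_t(\cR)$ form a self-adjoint analytic family with fixed domain and compact resolvent. Its derivative is $\pi_t(i\Delta_\omega\cR)$. Its eigenvalues $E_j(t)$, and an orthonormal basis of eigenvectors, can be chosen analytic on $\R$ \cite[Theorem VII.3.9]{Ka}. Applying \eqref{eq:rock} to an eigenvector, we get, for some $k$,
$$
|\pi_t(\Omega)|\le C(1+E_j(t))^k .
$$
The left-hand side is the modulus of a non-constant polynomial in $t$. Hence no branch $E_j$ is constant.

For $t$ outside a countable set, all the $E_j'(t)$ are therefore non-zero, and two branches meet at $t$ only if they are identical. For such a $t$, the compression of $\pi_t(i\Delta_\omega\cR)$ to the eigenspace of $E_j(t)$ is the scalar $E_j'(t)$. So the conclusion holds for $\pi_t$.

Multiplication by $\chi_{t\omega}$ is an isometry of $L^2(G)$, so the Plancherel measure is invariant under $\pi\mapsto\pi_t$. The lemma follows from Fubini's theorem.
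\end{proof}

\end{document}
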